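\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of regularity for tug-of-war games]{A short proof of local regularity for time-dependent tug-of-war games with varying probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic H\"older estimate of Parviainen and Ruosteenoja for tug-of-war games whose probabilities vary in space and time. The proof is an induction over time levels, and it needs neither counter-strategies nor an annular step function. It allows arbitrary probabilities and gives every exponent below $4/(n+3)$. We also give short proofs of the accompanying Lipschitz and Harnack estimates.
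\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior regularity of the $p(x,t)$-game of Parviainen and Ruosteenoja \cite{PR}. Its value function satisfies the dynamic programming principle (DPP)
\begin{equation}\label{dpp}
\begin{split}
u(x,t)={}&\frac{\alpha(x,t)}{2}\Big(\sup_{B_\eps(x)}u\big(\cdot,t-\tfrac{\eps^2}{2}\big)+\inf_{B_\eps(x)}u\big(\cdot,t-\tfrac{\eps^2}{2}\big)\Big)\\
&+(1-\alpha(x,t))\fint_{B_\eps(x)}u\big(y,t-\tfrac{\eps^2}{2}\big)\,dy .
\end{split}
\end{equation}
The main theorem of \cite{PR} says that $u$ is locally H\"older continuous with an exponent $\delta$, up to an error of order $\eps^\delta$, and that the exponent and the constants depend only on the dimension $n$. We prove this in Theorem \ref{main}, for an arbitrary function $\alpha$ with values in $[0,1]$ and for every $\delta<4/(n+3)$.

The proof in \cite{PR} adapts the method of Luiro and Parviainen \cite{LP}, and refers to that paper for several of the estimates. Two tokens are treated as one token in $\R^{2n}$, and most of the work goes into two devices. The first is a threshold strategy: one either cancels the opponent's move or pulls the tokens together, depending on the angle of that move. The second is an annular step function, which corrects the comparison function at distances of order $\eps$. The resulting function is then tested, at large and at small distances, against each of three types of round.

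Both devices reappear in \cite{ALPR}. The step function is also used in the parabolic work \cite{Han}, and the threshold strategy in the recent work \cite{PW}; see \cite{AMP} for an exposition of the method. A different route is the discrete Krylov--Safonov theory of \cite{ABP}, which concerns elliptic equations and needs a positive lower bound for the probability of noise.

We avoid both devices. At large distances we \emph{move one token at a time}. When one token is frozen, the best move of the other is in the direction of the gradient of the comparison function, so there is no strategy to choose. In suitable units, this tug-of-war step lowers the comparison function by $1-\delta$. A subsequent step of the frozen token, of either type, raises it by at most $(n-2+\delta)/(n+2)$. The gain exceeds the loss precisely when $\delta<4/(n+3)$. Only two random steps have to be coupled. At small distances we \emph{forget the players}. For a nonnegative function, the right side of \eqref{dpp} is at least half of the mean value. Doeblin's minorization argument for Markov chains then gives a fixed contraction, so a constant can replace the step function.

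We keep from \cite{LP,PR} the separation into types of round and the use of $|x-z|^\delta$ with a quadratic localization. Such comparison functions go back to Ishii and Lions \cite{IL}, and the reflection of random steps to Lindvall and Rogers \cite{LR}. As in \cite{JS,PR}, the time direction is handled with a paraboloid. No regularity result is quoted in the proofs.

Tug-of-war games were introduced in \cite{PSSW,PS}. The time-dependent game with constant probabilities, and its relation to the normalized $p$-parabolic equation, are due to Manfredi, Parviainen and Rossi \cite{MPR}.

Section \ref{prel} collects the elementary properties of \eqref{dpp} that we use. Section \ref{constant} treats constant probabilities, where the estimate is of Lipschitz type. The main theorem is proved in Section \ref{sec:holder}, which depends only on Section \ref{prel}. Harnack's inequality is derived from it in Section \ref{sec:harnack}.

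\section{Preliminaries}\label{prel}

Balls are open, $B_r=B_r(0)$, and $\tau=\eps^2/2$ is the time step. We use the discrete cylinders
\[
Q_r(x_0,t_0)=B_r(x_0)\times\{t\in t_0+\tau\Z:\ t_0-r^2<t\le t_0\}.
\]
A \emph{solution} in a set $E\subset\R^{n+1}$ is a bounded function $u:E\to\R$, measurable in $x$, which satisfies \eqref{dpp} with some $\alpha(x,t)\in[0,1]$ at every $(x,t)\in E$ such that $B_\eps(x)\times\{t-\tau\}\subset E$. Translations and the maps $u\mapsto\lambda u+c$, $\lambda,c\in\R$, preserve solutions. Moreover, $u(rx,r^2t)$ is a solution with step size $\eps/r$.

In the $p(x,t)$-game on $\Omega\times(0,T)$ one has $p>2$ and $\alpha=(p-2)/(p+n)$. A token at $(x,t)$ moves to $B_\eps(x)\times\{t-\tau\}$. Each of two players chooses the new point with probability $\alpha(x,t)/2$, and otherwise the point is uniformly distributed. When the token leaves the cylinder, a bounded payoff is evaluated. One player maximizes its expectation and the other minimizes it. The data and the strategies are Borel.

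It is standard that the value of this game is a solution, cf.\ \cite{MPR,LPS14}. Indeed, define $u$ from the payoff by \eqref{dpp}, one time level after another. A player who always moves to a point where $u$ is within $\eta$ of its optimum loses at most $\eta$ per round in expectation. Such moves can be taken from a fixed countable set on each level, so they can be chosen in a Borel way. As the number of rounds is bounded, $u$ is the value. From now on we only deal with solutions.

Write
\[
Mv(x)=\frac12\Big(\sup_{B_\eps(x)}v+\inf_{B_\eps(x)}v\Big),\qquad Av(x)=\fint_{B_\eps(x)}v(y)\,dy .
\]
The letters $S$ and $S'$ stand for either of these operators. They are monotone, and $S(\lambda v+c)=\lambda Sv+c$ for all $\lambda,c\in\R$. The DPP implies
\begin{equation}\label{between}
\min_{S}Sv(x)\le u(x,t)\le\max_{S}Sv(x),\qquad\text{where } v=u(\cdot,t-\tau),
\end{equation}
and this is all that the H\"older estimate uses. Since the supremum is at least the mean value,
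\begin{equation}\label{half}
Sv\ge\tfrac12Av\qquad\text{if } v\ge0 .
\end{equation}
If $g$ is continuous on $\ol B_\eps(x)$ and attains its maximum at $x+h$, then we may bound the infimum by $g(x-h)$, as in \cite{MPR}, to get
\begin{equation}\label{opposite}
Mg(x)\le\tfrac12\big(g(x+h)+g(x-h)\big).
\end{equation}
If $x+h$ is a minimum point, the reverse inequality holds. Finally, for a unit vector $e$,
\begin{equation}\label{moments}
\fint_{B_1}(h\cdot e)^2\,dh=\frac1{n+2},\qquad\fint_{B_1}|h|^2\,dh=\frac n{n+2}.
\end{equation}

\section{Lipschitz estimate for constant probabilities}\label{constant}

The induction over time levels is easiest to see when $\alpha$ is constant. In this case the oscillation of $u$ over a ball satisfies a linear inequality in the center and the radius. This is an analytic form of the cylinder walk of Luiro, Parviainen and Saksman \cite{LPS13}. Extrema over balls were used in a related way by Armstrong and Smart \cite{AS}. The following result contains \cite[Theorem 3.2]{PR}.

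\begin{theorem}\label{lip}
Let $u$ be a solution in $Q=Q_r(x_0,t_0)$ with a constant $\alpha\in(0,1]$. Then, for $x\in B_r(x_0)$,
\[
|u(x,t_0)-u(x_0,t_0)|\le\frac{24}{\alpha}\,\frac{|x-x_0|+\eps}{r}\,\osc_Qu .
\]
\end{theorem}

\begin{proof}
We may assume that $(x_0,t_0)=(0,0)$, $r=4$ and $\osc_Qu\le1$. Put $B_0(y)=\{y\}$. We claim that
\[
\osc_{B_\rho(y)}u(\cdot,t)\le b(y,\rho,t):=\frac2\alpha\rho(3-\rho)+|y|^2-t
\]
on all time levels of $Q$, for $y\in B_2$ and $\rho\in[0,2)\cap\eps\Z$. This is trivial if $\rho=0$, $\rho\ge1$, $|y|\ge1$ or $t\le-1$. Otherwise, assume the claim for $v=u(\cdot,t-\tau)$, and let $x,z\in B_\rho(y)$. The balls $B_\eps(x)$ and $B_\eps(z)$ are contained in $B_{\rho+\eps}(y)$, and both meet $B_{\rho-\eps}(y)$. Thus
\begin{align*}
\sup_{B_\eps(x)}v-\inf_{B_\eps(z)}v&\le b(y,\rho+\eps,t-\tau),\\
\inf_{B_\eps(x)}v-\sup_{B_\eps(z)}v&\le b(y,\rho-\eps,t-\tau).
\end{align*}
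Also $v(x+h)-v(z+h)\le b(y+h,\rho,t-\tau)$ for $h\in B_\eps$. The DPP now gives
\[
u(x,t)-u(z,t)\le b(y,\rho,t)+\tau-2\eps^2+(1-\alpha)\eps^2\le b(y,\rho,t),
\]
which proves the claim. If $|x|+\eps<1$, we take $y=0$, $t=0$ and $|x|<\rho\le|x|+\eps$ to get $|u(x,0)-u(0,0)|\le6(|x|+\eps)/\alpha$. If $|x|+\eps\ge1$, this bound is trivial.
\end{proof}

\section{H\"older and Harnack estimates for varying probabilities}

\subsection{Asymptotic H\"older estimate}\label{sec:holder}

Fix $0<\delta<4/(n+3)$, so that in particular $\delta<1$. The comparison function is
\[
f(x,z)=N|x-z|^\delta+|x|^2+|z|^2 .
\]
The first lemma fixes $N$ and deals with points that are at least $N\eps$ apart. The second deals with the remaining pairs.

\begin{lemma}\label{far}
There is an integer $N=N(n,\delta)\ge4$ with the following property. Let $m\in\R$, and let $v$ be a bounded measurable function such that
\[
v(x')-v(z')\le f(x',z')+m\qquad\text{for all } x',z'\in B_2 .
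\]
If $x,z\in B_1$ and $|x-z|\ge N\eps$, then for all $S,S'\in\{M,A\}$,
\[
Sv(x)-S'v(z)\le f(x,z)+m-\eps^2 .
\]
\end{lemma}

\begin{proof}
Write $x-z=\rho e$ with $\rho=|x-z|\le2$, and set
\[
q(\xi)=|\xi|^2-(2-\delta)(\xi\cdot e)^2,\qquad\sigma=\tfrac12N\delta\rho^{\delta-2}\eps^2\ge\tfrac18N\delta\eps^2 .
\]
By $O(1/N)$ we mean a quantity bounded in norm by $C(n,\delta)/N$. For $(x',z')$ in $Z=\ol B_\eps(x)\times\ol B_\eps(z)$ we have $|(x'-z')/\rho-e|\le2/N\le1/2$. The function $|\cdot|^\delta$ is homogeneous, and it is smooth on $\ol B_{1/2}(e)$. Hence, everywhere in $Z$ and for $|h|,|k|\le1$,
\begin{align}
\nabla_xf&=N\delta\rho^{\delta-1}\big(e+O(1/N)\big),\label{grad}\\
\big\langle D^2f\,(h,k),(h,k)\big\rangle&=N\delta\rho^{\delta-2}\big(q(h-k)+O(1/N)\big).\notag
\end{align}
The bounded derivatives of the quadratic terms of $f$ are absorbed in the errors, because $\rho^{\delta-1}$ and $\rho^{\delta-2}$ are at least $1/4$. By Taylor's formula,
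\begin{equation}\label{second}
\frac12\sum_\pm f(x'\pm\eps h,z'\pm\eps k)=f(x',z')+\sigma\big(q(h-k)+O(1/N)\big)
\end{equation}
whenever the two points on the left belong to $Z$. We will show that
\begin{equation}\label{goal}
Sv(x)-S'v(z)\le f(x,z)+m-\sigma\big(c+O(1/N)\big),
\end{equation}
where
\[
c=(1-\delta)-\frac{n-2+\delta}{n+2}=\frac{4-(n+3)\delta}{n+2}>0 .
\]
In view of the lower bound for $\sigma$, this proves the lemma for large $N$.

Let $S=M$, and freeze $z'\in B_\eps(z)$. For large $N$ the gradient \eqref{grad} does not vanish. The maximum of $f(\cdot,z')$ over $\ol B_\eps(x)$ is therefore attained at a boundary point $x+\eps h$, where $h$ is the direction of the gradient at that point. Thus $h=e+O(1/N)$ and $q(h)=\delta-1+O(1/N)$. By \eqref{opposite} and \eqref{second},
\begin{equation}\label{tug}
M[f(\cdot,z')](x)\le f(x,z')+\sigma\big(\delta-1+O(1/N)\big),
\end{equation}
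uniformly in $z'$. We apply $M$ to the hypothesis in the variable $x'$, use \eqref{tug}, and then apply $S'$ in the variable $z'$. This gives
\[
Mv(x)-S'v(z)\le S'[f(x,\cdot)](z)+m+\sigma\big(\delta-1+O(1/N)\big).
\]
To obtain \eqref{goal}, it remains to note that
\[
S'[f(x,\cdot)](z)\le f(x,z)+\sigma\Big(\frac{n-2+\delta}{n+2}+O(1/N)\Big).
\]
For $S'=A$, this follows from \eqref{moments} by averaging \eqref{second} over $k\in B_1$ with $h=0$. For $S'=M$, it follows from \eqref{tug} with the variables interchanged, since $\delta-1\le(n-2+\delta)/(n+2)$.

The case $S=A$, $S'=M$ reduces to the previous one on replacing $v$ by $-v$ and interchanging $x$ and $z$.

Finally, let $S=S'=A$. The reflection $Ph=h-2(h\cdot e)e$ preserves $B_1$ and Lebesgue measure, so
\[
Av(x)-Av(z)\le m+\fint_{B_1}f(x+\eps h,z+\eps Ph)\,dh .
\]
The mean value of $q(h-Ph)=4(\delta-1)(h\cdot e)^2$ is $4(\delta-1)/(n+2)\le-c$. Hence \eqref{second} gives \eqref{goal} in this case as well.
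\end{proof}

\begin{lemma}\label{near}
There is $\gamma=\gamma(n,N)\in(0,1)$ with the following property. Let $|x-z|<N\eps$ and $U=B_{N\eps}(x)\cup B_{N\eps}(z)$. If $u$ is a solution in $U\times\{t,t-\tau,\dots,t-N\tau\}$, then
\[
u(x,t)-u(z,t)\le(1-\gamma)\osc_Uu(\cdot,t-N\tau).
\]
\end{lemma}

\begin{proof}
The operator $A^N$ is convolution with $\eps^{-n}G(\cdot/\eps)$, where $G$ is the $N$-fold convolution of the uniform density on $B_1$. The function $G$ is continuous and positive in $B_N$, so it has a positive lower bound in $B_{N-1}$. If $y$ is the midpoint of $x$ and $z$, then $B_\eps(y)$ lies within distance $(N-1)\eps$ of both points.

Let $v=u(\cdot,t-N\tau)$, $a=\inf_Uv$ and $b=\sup_Uv$. Using \eqref{between} and \eqref{half} $N$ times, and then the lower bound for $G$, we find $\gamma=\gamma(n,N)$ such that
\begin{align*}
u(z,t)-a&\ge2^{-N}A^N(v-a)(z)\ge\gamma\,(Av(y)-a),\\
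b-u(x,t)&\ge2^{-N}A^N(b-v)(x)\ge\gamma\,(b-Av(y)).
\end{align*}
The sum of these inequalities is the assertion.
\end{proof}

The two lemmas make up the induction step of the estimate in space, which contains \cite[Theorem 4.1]{PR}.

\begin{theorem}\label{space}
Let $u$ be a solution in $Q=Q_r(x_0,t_0)$. Then, for $x\in B_r(x_0)$,
\[
|u(x,t_0)-u(x_0,t_0)|\le C(n,\delta)\,\frac{|x-x_0|^\delta+\eps^\delta}{r^\delta}\,\osc_Qu .
\]
\end{theorem}

\begin{proof}
We may assume that $(x_0,t_0)=(0,0)$, $r=2$ and $\osc_Qu\le1$. Put $K=7N^2/\gamma$. We claim that on all time levels of $Q$,
\begin{equation}\label{claim}
u(x,t)-u(z,t)\le f(x,z)-t+K\eps^\delta\qquad\text{for } x,z\in B_2 .
\end{equation}
The theorem follows by taking $t=0$ and one of the points at the origin, since $f(x,0)=f(0,x)\le(N+4)|x|^\delta$.

The right side of \eqref{claim} is at least $1$ unless $x,z\in B_1$, $t>-1$ and $N\eps<1$. So we assume these conditions and, by induction, that \eqref{claim} holds on all earlier levels.

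If $|x-z|\ge N\eps$, we apply Lemma \ref{far} to $v=u(\cdot,t-\tau)$ with $m=\tau-t+K\eps^\delta$. Since $\tau<\eps^2$, the claim follows from \eqref{between}.

If $|x-z|<N\eps$, let $U\subset B_2$ be as in Lemma \ref{near}, and note that $t-N\tau>-4$. The set $U$ has diameter at most $3N\eps$, and its points lie within distance $2N\eps$ of both $x$ and $z$. The induction hypothesis therefore gives
\begin{align*}
\osc_Uu(\cdot,t-N\tau)&\le N(3N\eps)^\delta+|x|^2+|z|^2+12N\eps-t+N\tau+K\eps^\delta\\
&\le|x|^2+|z|^2-t+(1+\gamma)K\eps^\delta .
\end{align*}
As $t\le0$ and $(1-\gamma)(1+\gamma)<1$, Lemma \ref{near} yields \eqref{claim}.
\end{proof}

We turn to the time direction. The next lemma allows the exponent $1$, so that it can also be combined with Theorem \ref{lip}.

\begin{lemma}\label{time}
Let $0<\nu\le1$ and $L\ge1$, and let $t-s$ be a positive integer multiple of $\tau$. Let $u$ be a solution in $B_r(x_0)\times[s,t]$ with oscillation at most $1$. If
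\[
|u(x,s)-u(x_0,s)|\le Lr^{-\nu}\big(|x-x_0|^\nu+\eps^\nu\big)\qquad\text{for } x\in B_r(x_0),
\]
then $|u(x_0,t)-u(x_0,s)|\le6Lr^{-\nu}(t-s)^{\nu/2}$.
\end{lemma}

\begin{proof}
We may assume that $(x_0,s)=(0,0)$, $r=1$ and $u(0,0)=0$. Put $\ell=\sqrt{2t}\ge\eps$. It is enough to prove $|u(0,t)|\le4L\ell^\nu$, so we may also assume that $\ell\le1/4$. Consider
\[
b(x,t')=L\ell^\nu\Big(2+\frac{|x|^2+2t'}{\ell^2}\Big).
\]
We have $u\le b$ for $t'=0$, because $|x|^\nu\le\ell^\nu(1+|x|^2/\ell^2)$. We also have $u\le1\le b$ for $|x|\ge1/2$. By \eqref{opposite} and \eqref{moments}, $S(|\cdot|^2)(x)\le|x|^2+\eps^2$, and hence $S[b(\cdot,t'-\tau)](x)\le b(x,t')$. Induction with \eqref{between} shows that $u\le b$ for $t'=0,\tau,\dots,t$. In particular $u(0,t)\le3L\ell^\nu$. The same argument applies to $-u$.
\end{proof}

We arrive at the main theorem, \cite[Theorems 4.2 and 4.4]{PR}. With $\delta=2/(n+3)$, say, the exponent and the constant depend only on $n$.

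\begin{theorem}\label{main}
Let $0<\delta<4/(n+3)$, and let $u$ be a solution in $E=B_{2r}\times(-2r^2,0]$. Then
\[
|u(x,t)-u(y,s)|\le C(n,\delta)\,\frac{|x-y|^\delta+|t-s|^{\delta/2}+\eps^\delta}{r^\delta}\,\osc_Eu
\]
for all $x,y\in B_r$ and all $s,t\in[-r^2,0]$ with $t-s\in\tau\Z$.
\end{theorem}

\begin{proof}
We may assume that $s\le t$, $|x-y|<r$ and $\osc_Eu=1$. Theorem \ref{space} in $Q_r(x,s)\subset E$ bounds $|u(y,s)-u(x,s)|$. It also verifies the hypothesis of Lemma \ref{time} with $x_0=x$ and $\nu=\delta$, and that lemma bounds $|u(x,t)-u(x,s)|$.
\end{proof}

For constant $\alpha>0$ we can use Theorem \ref{lip} in place of Theorem \ref{space}. The estimate then holds with $\delta=1$ and with an absolute constant divided by $\alpha$, which gives \cite[Theorem 3.3]{PR}.

\begin{remark}\label{lattice}
The condition $t-s\in\tau\Z$ is not written in \cite{PR}, but it cannot be omitted, because the game never connects other pairs of times. Indeed, $u(x,t)=2+\cos(2\pi t/\tau)$ is the value of the game whose payoff is the same function. For every $\eps$, it changes by $2$ over a time interval of length $\eps^2/4$.
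\end{remark}

\subsection{Harnack's inequality}\label{sec:harnack}

As in \cite{LPS13,PR}, we combine the H\"older estimate with a lower bound that is polynomial in the radius. The barrier has the same classical form as in \cite{PR}, but we check it for $M$ and $A$ in one computation. In place of an iteration we maximize a weighted supremum, a device familiar from the theory of Krylov and Safonov \cite{KS}. Put $\kappa=242(n+2)$.

\begin{lemma}\label{spread}
Let $u\ge0$ be a solution in $B_{10}\times(-2,0]$. If $y\in B_2$, $s\in(-2,-\frac12]\cap\tau\Z$ and $\kappa\eps\le\rho\le1$, then
\[
\inf_{B_\rho(y)}u(\cdot,s)\le(7/\rho)^\kappa\inf_{B_1}u(\cdot,0).
\]
\end{lemma}

\begin{proof}
Let $\Psi_R(x)=R^{-\kappa}(R^2-|x|^2)_+^2$. We first show that
\begin{equation}\label{sub}
S\Psi_{R_0}\ge\Psi_R\qquad\text{if } R\ge\kappa\eps\text{ and }R_0=\sqrt{R^2-10\eps^2}.
\end{equation}
We may assume that $w=R^2-|x|^2>0$. Put $\lambda=\kappa\eps^2/R^2\le1/\kappa$. For $|h|\le\eps$ we have $R_0^2-|x\pm h|^2\ge w\mp2x\cdot h-11\eps^2$. For real $a,b,\xi$,
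\begin{gather*}
(a-b)_+^2\ge a_+^2-2a_+b\ge(1-\lambda)a_+^2-b^2/\lambda,\\
(w+\xi)_+^2+(w-\xi)_+^2\ge2w^2+\xi^2 .
\end{gather*}
It follows that
\[
\frac{R_0^\kappa}{2}\sum_\pm\Psi_{R_0}(x\pm h)\ge(1-\lambda)\big(w^2+2(x\cdot h)^2\big)-\frac{121\eps^4}{\lambda}.
\]
For $S=A$ we average over $h\in B_\eps$. For $S=M$ we choose $h$ with $|h|=\eps$ and $x\cdot h=\eps|x|$. Then $x+h$ is a minimum point of $\Psi_{R_0}$ in $\ol B_\eps(x)$, and the reverse of \eqref{opposite} applies. In both cases,
\[
R_0^\kappa\,S\Psi_{R_0}(x)\ge(1-2\lambda)w^2+\eps^2\Big(\frac{\kappa w^2}{R^2}+\frac{|x|^2-R^2/2}{n+2}\Big).
\]
The last bracket is nonnegative, since either $|x|^2\ge R^2/2$ or $w\ge R^2/2$. As $(R_0/R)^\kappa\le e^{-5\lambda}\le1-2\lambda$, we obtain \eqref{sub}.

Now let $\mu=\inf_{B_\rho(y)}u(\cdot,s)$ and $R(t)=\sqrt{\rho^2+20(t-s)}$. Then $10\le R(0)^2\le41$, so $B_{R(t)}(y)\subset B_9$ for $s\le t\le0$. The inequality
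\[
u(x,t)\ge\mu\rho^\kappa\,\Psi_{R(t)}(x-y),\qquad x\in B_{10},
\]
holds for $t=s$, and then for $t=s+\tau,\dots,0$ by \eqref{between} and \eqref{sub}. For $t=0$ and $x\in B_1$, its right side is at least $\mu(\rho/7)^\kappa$.
\end{proof}

The next theorem is \cite[Theorem 4.7]{PR}, with two hypotheses that are not written there. The two time levels must be connected by the game, for the reason given in Remark \ref{lattice}. Also, as for the heat equation, the equation must hold for some time before the earlier level.

\begin{theorem}
Let $u\ge0$ be a solution in $B_{10r}\times(t_0-2r^2,t_0]$ with $\alpha\ge\alpha_0>0$, and let $r^2\in\tau\Z$. If $\eps\le\eps_0(n,\alpha_0)\,r$, then
\[
\sup_{B_r}u(\cdot,t_0-r^2)\le C(n)\inf_{B_r}u(\cdot,t_0).
\]
\end{theorem}

\begin{proof}
We may assume that $r=1$, $t_0=0$ and $\kappa\eps\le1$. Let $m=\inf_{B_1}u(\cdot,0)$. On $E=B_2\times\big((-2,-1]\cap\tau\Z\big)$ define
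\[
d(x,t)=\min\{2-|x|,\sqrt{2+t}\}\le1,\qquad H=\sup_Ed^{\kappa+1}u .
\]
Since $d=1$ on $B_1\times\{-1\}$, it suffices to prove $H\le C(n)m$. Choose $(y,s)\in E$ such that $H\le2d_0^{\kappa+1}u(y,s)$, where $d_0=d(y,s)$. In $Q_{d_0/2}(y,s)\subset E$ we have $d\ge d_0/2$, and hence $0\le u\le2^{\kappa+2}u(y,s)$. By Theorem \ref{space} with $\delta=2/(n+3)$, there is $\theta=\theta(n)\in(0,\frac12)$ such that
\[
u(\cdot,s)\ge\tfrac12u(y,s)\quad\text{in } B_{\theta d_0}(y),\qquad\text{provided that } \kappa\eps\le\theta d_0 .
\]
In that case, Lemma \ref{spread} with $\rho=\theta d_0$ gives $H\le4(7/\theta)^\kappa m$.

Suppose instead that $\theta d_0<\kappa\eps$. The DPP gives
\[
u(x,t)\ge\frac{\alpha_0}{2}\sup_{B_\eps(x)}u(\cdot,t-\tau),
\]
so $u(\cdot,s+\kappa\tau)\ge(\alpha_0/2)^\kappa u(y,s)$ in $B_{\kappa\eps}(y)$. Since $s+\kappa\tau\le-\frac12$, Lemma \ref{spread} with $\rho=\kappa\eps$ yields
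\[
H\le2\Big(\frac{\kappa\eps}{\theta}\Big)^{\kappa+1}\Big(\frac{2}{\alpha_0}\Big)^\kappa\Big(\frac{7}{\kappa\eps}\Big)^\kappa m=C(n,\alpha_0)\,\eps\,m .
\]
This is at most $m$ when $\eps\le\eps_0(n,\alpha_0)$.
\end{proof}

\begin{thebibliography}{PSSW}

\bibitem[AMP]{AMP} R. Anttila, J. J. Manfredi and M. Parviainen, \emph{Connections between coupling and Ishii-Lions methods for tug-of-war with noise stochastic games}, arXiv:2501.13897.

\bibitem[AS]{AS} S. N. Armstrong and C. K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations 37 (2010), 381--384.

\bibitem[ABP]{ABP} \'A. Arroyo, P. Blanc and M. Parviainen, \emph{H\"older regularity for stochastic processes with bounded and measurable increments}, arXiv:2109.01027.

\bibitem[ALPR]{ALPR} \'A. Arroyo, H. Luiro, M. Parviainen and E. Ruosteenoja, \emph{Asymptotic Lipschitz regularity for tug-of-war games with varying probabilities}, arXiv:1806.10838.

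\bibitem[H]{Han} J. Han, \emph{Local Lipschitz regularity for functions satisfying a time-dependent dynamic programming principle}, arXiv:1812.00646.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[JS]{JS} T. Jin and L. Silvestre, \emph{H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations}, J. Math. Pures Appl. 108 (2017), 63--87.

\bibitem[KS]{KS} N. V. Krylov and M. V. Safonov, \emph{A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem[LR]{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem[LP]{LP} H. Luiro and M. Parviainen, \emph{Regularity for nonlinear stochastic games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1435--1456.

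\bibitem[LPS1]{LPS13} H. Luiro, M. Parviainen and E. Saksman, \emph{Harnack's inequality for $p$-harmonic functions via stochastic games}, Comm. Partial Differential Equations 38 (2013), 1985--2003.

\bibitem[LPS2]{LPS14} H. Luiro, M. Parviainen and E. Saksman, \emph{On the existence and uniqueness of $p$-harmonious functions}, Differential Integral Equations 27 (2014), 201--216.

\bibitem[MPR]{MPR} J. J. Manfredi, M. Parviainen and J. D. Rossi, \emph{An asymptotic mean value characterization for a class of nonlinear parabolic equations related to tug-of-war games}, SIAM J. Math. Anal. 42 (2010), 2058--2081.

\bibitem[PR]{PR} M. Parviainen and E. Ruosteenoja, \emph{Local regularity for time-dependent tug-of-war games with varying probabilities}, J. Differential Equations 261 (2016), 1357--1398. Theorem numbers refer to arXiv:1512.02066.

\bibitem[PSSW]{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

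\bibitem[PS]{PS} Y. Peres and S. Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

\bibitem[PW]{PW} Y. Peres and H. Wang, \emph{Harnack inequality for $p$-harmonic functions: probabilistic and analytic approaches}, arXiv:2604.10142.

\end{thebibliography}

\end{document}
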